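\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[Exact path-phase duality with internal structure]{Exact path-phase duality for particles with internal structure and any number of passages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Translational-internal entanglement (TIE) is known to improve the tradeoff between guessing the path of a particle in a Mach Zehnder interferometer and guessing the sign of a shift of its arms. We find the best possible tradeoff. It is exact for any size of the shift, any internal structure and any number of passages, and it covers all adaptive strategies with quantum memory in which a path guess follows each passage. A two-level TIE state and one qubit of memory attain it. The known TIE scheme proves optimal to first order in the shift for a single particle, but not beyond. In the example where that scheme uses 90,000 atoms to see the shift at one standard deviation, 472 passages give its sign with certainty and with no wrong path guess, and no smaller number does.
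\end{abstract}

\section{Introduction}

The more an interferometer reveals about the path of a particle, the less it reveals about the phase between its arms. For two paths this is usually expressed as \cite{WZ,JSV,Englert}
\be
D^2+V^2\le 1, \label{std}
\ee
with $D$ the path distinguishability and $V$ the visibility. Relation (\ref{std}) can be read as a limit on games in which one guesses which way (WW) the particle went and which phase (WP) was applied \cite{Erez,Coles}. A tight relation of this kind is known for any number of paths \cite{Bagan}. There are also recent versions based on entropy and on Fisher information \cite{Melo,Review}. In these games the unknown phase does not act on the internal state of the particle.

Kol\'a\v r, Opatrn\'y, Bar-Gill, Erez and Kurizki \cite{TIE}, following \cite{Letter,King}, considered a particle whose two internal states have different wave numbers $k_1$ and $k_2=\kappa k_1$. For such translational-internal entangled (TIE) states they obtained a phase sensitivity
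\be
S=\frac{\kappa-1}{2\kappa}+\frac{\kappa+1}{2\kappa}\sqrt{1-D^2}, \label{ellipse}
\ee
which stays positive at $D=1$. They estimated that a small shift can then be detected at the price of about $1/4$ of a wrong path guess in total. These results describe one family of states and one measurement, used on independent particles. They do not say what is optimal.

Later relations for particles with internal structure \cite{Banaszek,Zych,Zhou}, or with a quantum memory \cite{Bu,Sun}, concern a single passage and do not address this optimization. For many passages, the optimal discrimination of two phase shifts is known when no path guess is required \cite{Acin,Duan,Huang}.

The purpose of this paper is to solve the joint problem. Let the path difference be shifted by $\pm\delta$. Let the phases $k\delta$ of the internal states fill an arc with midpoint $\varphi$ and half-width $\gamma$. Suppose that in $N$ passages the paths are guessed with probabilities $(1+D_t)/2$, and that the sign of the shift is guessed with probability $(1+W)/2$. We show that this is possible \emph{if and only if}
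\be
\arcsin W\le\sum_{t=1}^{N}\left[\gamma+\arcsin\left(|\sin\varphi|\sqrt{1-D_t^2}\right)\right]. \label{main}
\ee
Two edges of (\ref{main}) were known. For $N=1$ and $\gamma=0$ it is the standard relation recalled in Sec.~\ref{game}. For $D_t=0$ and $0\le\varphi\le\pi/2$ it is the limit on discriminating two unitaries \cite{Acin,Duan,Huang}. To our knowledge the general relation is new, already for $N=1$.

The game is defined in Sec.~\ref{game}. The optimal states and measurements are constructed in Secs.~\ref{states} and \ref{meas}. In Sec.~\ref{comp} we prove that no strategy does better, and we extend (\ref{ellipse}) to all states and to collective measurements. Sec.~\ref{acc} gives the least possible number of wrong path guesses, and Sec.~\ref{concl} summarizes the results.

\section{Path and phase guesses in a Mach Zehnder interferometer (MZI)}
\label{game}

\subsection{Discrete WW and WP outcomes for one passage}

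Let $\Pi_A,\Pi_B$ project on the two arms, and let $\sigma_z=\Pi_A-\Pi_B$. The particle has a finite number of internal states. Its wave number is an operator $K$ on them, with smallest eigenvalue $k_1\ge0$ and largest eigenvalue $k_2$. As in \cite{TIE}, the arms are displaced antisymmetrically: $L_A=L_{A0}+x/2$ and $L_B=L_{B0}-x/2$. The phases due to $L_{A0}$ and $L_{B0}$ are known and can be compensated, so a passage acts as
\be
U(x)=\exp(\rmi\sigma_zKx/2). \label{U}
\ee
A referee sets $x=s\delta$, where $s=\pm1$ with equal probabilities. The player controls everything else, including the beam splitter, the beam merger and any WW detectors. His probability of guessing $s$ is $P_{\rm WP}=(1+W)/2$.

The path guess $z=\pm1$, standing for $A$ or $B$, is verified by blocking an arm, as proposed in \cite{TIE,King}. Include all ancillas in the state $|\xi\ket$ that would leave the unblocked arms. The guess is then the outcome of an observable $Z$ with $Z^2=1$ and projectors $P_z=(1+zZ)/2$. Without warning, the referee blocks an arm chosen at random, and the trial counts if the particle gets through. This happens with probability $1/2$ for every state. The guess is then correct with probability
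\be
P_{\rm WW}=\bra\xi|\left(\Pi_AP_+\Pi_A+\Pi_BP_-\Pi_B\right)|\xi\ket=\frac{1+D}{2},
\ee
where
\be
D={\rm Re}\,\bra\xi|\sigma_zZ|\xi\ket. \label{D}
\ee
Unless $x$ is indicated, $D$ is averaged over $s$. For a particle with a single wave number $k$, the standard relation \cite{TIE,Erez} reads $W\le|\sin k\delta|\sqrt{1-D^2}$.

For general $K$, take a shortest arc of the unit circle that contains the eigenvalues of $\rme^{\rmi K\delta}$. Call its midpoint $\varphi$ and its half-width $\gamma$. When $(k_2-k_1)\delta\le\pi$,
\be
\varphi=\frac{k_1+k_2}{2}\,\delta,\qquad \gamma=\frac{k_2-k_1}{2}\,\delta .
\ee
In all cases we may write
\be
U(s\delta)=\exp[\rmi s\sigma_z(\varphi+\gamma T)/2], \label{UT}
\ee
where $T$ is a Hermitian internal operator with $\|T\|\le1$. Here we have dropped signs that arise from reducing $K\delta$ modulo $2\pi$. They form a known internal unitary, independent of $s$, which the player can undo. For $\gamma>0$ the ends of the arc give eigenvectors $|1\ket$ and $|2\ket$ of $T$ with eigenvalues $-1$ and $+1$. For $\gamma=0$ we let $|1\ket,|2\ket$ be the states of any ancillary qubit.

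It is convenient to set
\be
V=\sqrt{1-D^2},\qquad \beta=\arcsin(V|\sin\varphi|). \label{beta}
\ee
Note that $\cos^2\beta=\cos^2\varphi+D^2\sin^2\varphi=D^2+V^2\cos^2\varphi$.

\subsection{Generalization to many passages}

Now let there be $N$ rounds with the same $s$. In each round the player sends exactly one particle, which may be entangled with a quantum memory of any size. After the passage he performs any operation he likes and announces a path guess $z_t$ before sending the next particle. All operations may depend on earlier outcomes. After round $N$ he guesses $s$.

The number $W$ refers to runs in which no arm is blocked. The number $D_t$ refers to runs in which an arm is blocked in round $t$ and in no earlier round. It defines $V_t$ and $\beta_t$ through (\ref{beta}). Following \cite{TIE}, the number of wrong path guesses is
\be
{\cal N}_{\rm wrong}=\sum_{t=1}^N\frac{1-D_t}{2}.
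\ee
Reversing a guess reverses the sign of $D_t$ or $W$, so we take $D_t,W\in[0,1]$. Any of these numbers can be lowered at will by reversing the announced guess at random.

\section{TIE states that carry a memory}
\label{states}

We first construct a strategy that attains (\ref{main}).

If $\gamma\ge\pi/2$, the origin lies in the convex hull of the eigenvalues of $\rme^{\rmi K\delta}$. Some internal state $|c\ket$ then has $\bra c|\rme^{\rmi K\delta}|c\ket=0$. Sent through arm $A$, it reveals $s$ with certainty while its path is known, so all $D_t$ and $W$ can equal 1. We therefore assume $\gamma<\pi/2$. We also assume $\sin\varphi\ge0$, which can be arranged by exchanging the labels $s=\pm1$ and the labels $1,2$.

Between rounds the player keeps one qubit, in the state
\be
|m_s(\Theta)\ket=\cos\frac{\Theta}{2}\,|0\ket_{\rm m}+\rmi s\sin\frac{\Theta}{2}\,|1\ket_{\rm m},\qquad
\bra m_-|m_+\ket=\cos\Theta .
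\ee
The angle $\Theta$ is known and is initially zero. Measuring the Pauli $y$ operator of this qubit gives $W=\sin\Theta$. Our task is to increase $\Theta$ by $\gamma+\beta$ in a round with a prescribed $D$.

Let $\sigma_{x,y,z}$ be the Pauli operators of the path. Let $\tau_{x,y,z}$ be those of the internal states $|1\ket,|2\ket$, with $\tau_z=|2\ket\bra2|-|1\ket\bra1|$. On these two states $\gamma T=\gamma\tau_z$. Define
\be
|u\ket=\frac{|A\ket+|B\ket}{\sqrt2}\otimes\left(\sqrt{\frac{1-\mu}{2}}\,|1\ket+\sqrt{\frac{1+\mu}{2}}\,|2\ket\right),
\ee
\be
\mu=\frac{V\cos\varphi}{\cos\beta},\qquad \nu=\sqrt{1-\mu^2}=\frac{D}{\cos\beta}. \label{mu}
\ee
The case $\cos\beta=0$ is dealt with below. Put
\be
G=\sigma_z\tau_z,\qquad \Gamma=\sigma_y\tau_y .
\ee
The operator $\Gamma$ commutes with $G$ and anticommutes with $\sigma_z$. Writing $\bra\cdot\ket_u$ for averages in $|u\ket$, we have
\be
\fl\qquad \bra\sigma_z\ket_u=\bra G\ket_u=\bra\Gamma\ket_u=\bra\Gamma\sigma_z\ket_u=0,\qquad
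\bra\sigma_zG\ket_u=\mu,\qquad \bra\Gamma G\ket_u=-\nu. \label{av}
\ee

In particular, $|u\ket$ and $G|u\ket$ are orthonormal. The player can therefore load the memory into the particle by the isometry $|0\ket_{\rm m}\to|u\ket$, $|1\ket_{\rm m}\to G|u\ket$. This produces the TIE state $\rme^{\rmi s\Theta G/2}|u\ket$, although he does not know $s$. By (\ref{UT}), the state after the passage is
\be
|\xi_s\ket=\rme^{\rmi s(aG+\varphi\sigma_z)/2}|u\ket,\qquad a=\Theta+\gamma. \label{xi}
\ee

\section{Optimal which-way and which-phase measurements}
\label{meas}

To guess the path, the player measures
\be
Z=D\sigma_z+V\Gamma. \label{Z}
\ee
This operator satisfies $Z^2=1$ and
\be
\sigma_zZ+Z\sigma_z=2D. \label{anti}
\ee
By (\ref{D}), the distinguishability equals $D$ \emph{for every state}, and hence for every value of the shift.

The measurement has a simple form. With $\cos\eta=D$ and $\sin\eta=V$, we have $Z=\rme^{\rmi\eta\sigma_x\tau_y/2}\sigma_z\rme^{-\rmi\eta\sigma_x\tau_y/2}$. It thus consists of a beam merger of reflectivity $(1-D)/2$, whose reflection amplitude has opposite signs for the two eigenstates of $\tau_y$. The output port is then detected without disturbing the internal state.

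We now find how much phase information is left. Equations (\ref{av}) and (\ref{xi}) give
\begin{eqnarray}
\bra\xi_s|Z|\xi_s\ket=D\bra\sigma_z\ket_u+V\bra\Gamma\rme^{\rmi s\varphi\sigma_z}\ket_u=0, \label{c0}\\
\bra\xi_-|\xi_+\ket=\cos a\cos\varphi-\mu\sin a\sin\varphi, \label{c1}\\
\bra\xi_-|\sigma_z|\xi_+\ket=\rmi(\cos a\sin\varphi+\mu\sin a\cos\varphi), \label{c2}\\
\bra\xi_-|\Gamma|\xi_+\ket=\bra\Gamma\rme^{\rmi aG}\ket_u=-\rmi\nu\sin a. \label{c3}
\end{eqnarray}
Inserting (\ref{mu}) and $\sin\beta=V\sin\varphi$, we obtain
\be
\fl\qquad \bra\xi_-|\xi_+\ket=\frac{\cos\varphi}{\cos\beta}\cos(a+\beta),\qquad
\bra\xi_-|Z|\xi_+\ket=\rmi\,\frac{D\sin\varphi}{\cos\beta}\cos(a+\beta).
\ee
By (\ref{c0}), each outcome $z$ has probability $1/2$ for either sign $s$. The normalized states after the outcome $z$ are $\sqrt2P_z|\xi_\pm\ket$, and their overlap is
\be
\bra\xi_-|(1+zZ)|\xi_+\ket=\frac{\cos\varphi+\rmi zD\sin\varphi}{\cos\beta}\,\cos(a+\beta). \label{overlap}
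\ee
The fraction in (\ref{overlap}) has modulus one. Suppose that $a+\beta\le\pi/2$. Since $P_z$ has rank two, a $z$-dependent unitary maps its range onto the memory qubit and takes these two states to $|m_\pm(a+\beta)\ket$, up to irrelevant phases. The round has therefore achieved
\be
\Theta\ \longrightarrow\ \Theta+\gamma+\beta \label{step}
\ee
deterministically. If $\cos\beta=0$, then $D=\cos\varphi=0$, and $a+\beta\le\pi/2$ forces $a=0$. For any $\mu$, (\ref{c1}) and (\ref{c3}) then vanish, so (\ref{step}) holds again.

It remains to treat the first round, if there is one, in which $\Theta+\gamma+\beta_t$ would exceed $\pi/2$. Choose $\Theta'\in[0,\Theta]$ and $\beta'\in[0,\beta_t]$ with $\Theta'+\gamma+\beta'=\pi/2$. If $\Theta'<\Theta$, reduce the memory angle by the isometry $|m_s(\Theta)\ket\to|m_s(\Theta')\ket|e_s\ket$, where $\bra e_-|e_+\ket=\cos\Theta/\cos\Theta'$, and discard $|e_s\ket$. Play the round with a distinguishability $D'\ge D_t$ that corresponds to $\beta'$, and lower it to $D_t$ by random reversals. The sign $s$ is now known with certainty. In the remaining rounds it suffices to measure $\sigma_z$ and reverse the guesses as needed.

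Thus, for any $D_1,\dots,D_N$, the strategy gives
\be
W=\sin\min\left\{\frac{\pi}{2},\ \sum_{t=1}^N(\gamma+\beta_t)\right\}. \label{ach}
\ee

\section{Complementarity for arbitrary internal structure}
\label{comp}

\subsection{The gain from one passage}

We now show that (\ref{step}) cannot be improved. We follow an angle from one query to the next, as in optimality proofs for quantum search and unitary discrimination \cite{Zalka,Duan}. We control it through the geometry of real unit vectors, as Branciard did for joint measurements \cite{Branciard}. The additional ingredient is a chain of three unitaries that links the interferometer to the announced guess.

Let $|\Psi_\pm\ket$ be any unit vectors of the particle and its ancillas with $\bra\Psi_+|\Psi_-\ket=\cos\Theta$, where $0\le\Theta\le\pi/2$. Let $|\xi_s\ket=U(s\delta)|\Psi_s\ket$. Let $Z$ be any observable with $Z^2=1$, and let $D$ be the average of (\ref{D}) over the two states $|\xi_s\ket$. We claim that, if $\Theta+\gamma+\beta\le\pi/2$,
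\be
\sum_{z=\pm1}|\bra\xi_+|P_z|\xi_-\ket|\ge\cos(\Theta+\gamma+\beta). \label{lemma}
\ee

Regard the direct sum of two copies of the Hilbert space as a real space, with scalar product given by the real part of the usual one. For a unitary $Y$, define the unit vectors
\be
\Omega=\frac{|\xi_+\ket\oplus|\xi_-\ket}{\sqrt2},\qquad
r(Y)=\frac{Y|\xi_-\ket\oplus Y^\dagger|\xi_+\ket}{\sqrt2}.
\ee
Their scalar products are
\begin{eqnarray}
\Omega\cdot r(Y)={\rm Re}\,\bra\xi_+|Y|\xi_-\ket, \label{sp1}\\
r(Y)\cdot r(Y')=\frac12{\rm Re}\left[\bra\xi_-|Y^\dagger Y'|\xi_-\ket+\bra\xi_+|YY'^\dagger|\xi_+\ket\right]. \label{sp2}
\end{eqnarray}
Consider the three unitaries
\be
Y_0=\rme^{\rmi\sigma_z(\varphi+\gamma T)},\qquad Y_1=\rme^{\rmi\varphi\sigma_z},\qquad Y_2=\rme^{\rmi\chi Z}.
\ee
The real number $\chi$ is fixed by $\cos\beta\,\rme^{\rmi\chi}=\cos\varphi+\rmi D\sin\varphi$, and is arbitrary if $\cos\beta=0$. We estimate three angles.

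(i) Since $U(\delta)^\dagger Y_0U(-\delta)=1$, equation (\ref{sp1}) gives $\Omega\cdot r(Y_0)=\cos\Theta$.

(ii) Both $Y_0^\dagger Y_1$ and $Y_0Y_1^\dagger$ have Hermitian part $\cos(\gamma T)\ge\cos\gamma$. Hence $r(Y_0)\cdot r(Y_1)\ge\cos\gamma$.

(iii) Insert $Y_1=\cos\varphi+\rmi\sigma_z\sin\varphi$ and $Y_2=\cos\chi+\rmi Z\sin\chi$ into (\ref{sp2}). The terms containing only one of $\sigma_z$ and $Z$ are imaginary, so
\be
r(Y_1)\cdot r(Y_2)=\cos\varphi\cos\chi+D\sin\varphi\sin\chi=\cos\beta .
\ee

By the triangle inequality on the unit sphere, the angle between $\Omega$ and $r(Y_2)$ is at most $\Theta+\gamma+\beta$. Therefore
\be
\fl\qquad \cos(\Theta+\gamma+\beta)\le\Omega\cdot r(Y_2)={\rm Re}\sum_z\rme^{\rmi\chi z}\bra\xi_+|P_z|\xi_-\ket
\le\sum_z|\bra\xi_+|P_z|\xi_-\ket| ,
\ee
which is (\ref{lemma}).

\subsection{The exact duality relation}

Take any $N$-round strategy. We may purify it, keeping all random choices and unannounced outcomes coherently in the memory. After $t$ unblocked rounds, the state is described by unnormalized vectors $|\Psi_s^h\ket$, labelled by the announced string $h=(z_1,\dots,z_t)$. Define $\Theta_t\in[0,\pi/2]$ by
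\be
\cos\Theta_t=\sum_h|\bra\Psi_+^h|\Psi_-^h\ket|.
\ee
Then $\Theta_0=0$, and the player's isometries, which may depend on $h$, leave $\Theta_t$ unchanged.

Just before round $t$, multiply each $|\Psi_+^h\ket$ by a phase that makes its overlap with $|\Psi_-^h\ket$ non-negative. This changes no probability. Set $|\Psi_s\ket=\bigoplus_h|\Psi_s^h\ket$ and $Z=\bigoplus_hZ^h$, where $Z^h$ produces the next guess after the history $h$. These objects satisfy the assumptions of (\ref{lemma}) with $\Theta=\Theta_{t-1}$ and $D=D_t$.

The left side of (\ref{lemma}) is at most $\cos\Theta_t$, because the modulus of a sum over $h$ is at most the sum of the moduli. Hence
\be
\Theta_t\le\Theta_{t-1}+\gamma+\beta_t .
\ee
This holds trivially when the right side exceeds $\pi/2$.

Finally, let $p_s(y)$ be the distribution of the complete record, including $h$ and the guess of $s$. The Cauchy--Schwarz inequality gives $\sum_y\sqrt{p_+(y)p_-(y)}\ge\cos\Theta_N$. Applying it once more,
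\be
\fl\qquad W\le\frac12\sum_y|p_+(y)-p_-(y)|\le\left[1-\Big(\sum_y\sqrt{p_+(y)p_-(y)}\Big)^2\right]^{1/2}\le\sin\Theta_N .
\ee
Together with (\ref{ach}), this proves our main result.

\medskip\noindent
{\it For every $K$, $\delta$ and $N$, the values $D_1,\dots,D_N,W\in[0,1]$ are attained by some strategy if and only if they satisfy (\ref{main}).}
\medskip

Let us compare this with the scheme of \cite{TIE} for one particle, assuming $\gamma>0$ and $\gamma+\varphi<\pi/2$. Take its working point $k_2=3k_1$, $k_1(L_{A0}-L_{B0})=\pi/2$, with internal weights $p_2\ge p_1$. The formulas of \cite{TIE} give $D=2\sqrt{p_1p_2}\cos\gamma$ and $W=p_2\sin(\varphi+\gamma)-p_1\sin(\varphi-\gamma)$. Eliminating the weights,
\be
W_{\rm TIE}=\cos\varphi\sin\gamma+\sin\varphi\sqrt{\cos^2\gamma-D^2},\qquad D\le\cos\gamma .
\ee
The optimum is
\be
W_{\rm max}=\cos\beta\sin\gamma+\sin\varphi\sqrt{\cos^2\gamma-D^2\cos^2\gamma},\qquad D\le1 .
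\ee
For $D>0$ each of the two terms is strictly larger than its counterpart in $W_{\rm TIE}$. Moreover, $D=1$ is now reached at a finite shift, with $W=\sin\gamma$.

At $D=1$ we have $Z=\sigma_z$, so the beam merger is absent. The sign is read from the internal precession in whichever arm the particle took, as in Ramsey spectroscopy. This explains the two terms in (\ref{main}). The angle $\gamma$ comes from interference between internal states and costs no path information. The angle $\beta$ comes from interference between the arms and is limited by (\ref{std}).

\subsection{Sensitivity, collective measurements and delayed guesses}
\label{sens}

A differential form of the relation holds even if all path guesses are postponed until the end. This covers entangled $N$-particle inputs followed by a collective measurement. A test run now continues to the end, with an arm blocked in round $t$ only. Let $D_t(x)$ be the resulting distinguishability at the shift $x$, and put
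\be
\Lambda(x)=\sum_{t=1}^N\left[\frac{k_2-k_1}{2}+\bar k\sqrt{1-D_t(x)^2}\right],\qquad \bar k=\frac{k_1+k_2}{2}.
\ee

After purification, the final state of an unblocked run is a vector $|\Psi\ket$ that depends on $x$. The guesses are commuting observables $Z_t$. Let $|\zeta_t\ket$ and $|\omega_t\ket$ be the vectors obtained by inserting $\sigma_z$ and $\sigma_z(K-\bar k)$, respectively, at passage $t$. Then $\|\zeta_t\|=1$, $\|\omega_t\|\le(k_2-k_1)/2$, and
\be
\frac{\rmd|\Psi\ket}{\rmd x}=\frac{\rmi}{2}\sum_t\left(\bar k|\zeta_t\ket+|\omega_t\ket\right).
\ee
Blocking an arm in round $t$ leaves the vectors $(|\Psi\ket\pm|\zeta_t\ket)/2$. It follows that $D_t(x)={\rm Re}\,\bra\Psi|Z_t|\zeta_t\ket$, and so
\be
\|\zeta_t-D_t(x)Z_t\Psi\|^2=1-D_t(x)^2 .
\ee

Let $X$ be a real function of the final record, which we take to have finitely many values. Write $\tilde X=X-\bra X\ket$, and let $\Delta X$ be the standard deviation. Since $X$ commutes with $Z_t$, the number $\bra\Psi|\tilde XZ_t|\Psi\ket$ is real. Consequently
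\be
\fl\qquad \frac{\rmd\bra X\ket}{\rmd x}=-\sum_t{\rm Im}\,\bra\Psi|\tilde X\left[\bar k\left(|\zeta_t\ket-D_t(x)Z_t|\Psi\ket\right)+|\omega_t\ket\right].
\ee
The Cauchy--Schwarz inequality, used as in joint-measurement uncertainty relations \cite{Hall,Branciard}, gives
\be
\left|\frac{\rmd\bra X\ket}{\rmd x}\right|\le\Lambda(x)\,\Delta X. \label{diff}
\ee
Choose $X(y)=\partial_x\ln p(y|x)$ at the working point, and $X(y)=0$ where $p(y|x)=0$. Then both $\rmd\bra X\ket/\rmd x$ and $(\Delta X)^2$ equal the Fisher information $F$ of the record. Hence
\be
\sqrt{F(x)}\le\Lambda(x). \label{fisher}
\ee

This bound is the exact supremum for given $D_t$. To see this, use the strategy of Sec.~\ref{meas} designed for a small $\delta$, with $X=\pm1$ its guess of $s$. By (\ref{anti}), $D_t(x)=D_t$ for all $x$. We also have $\bra X\ket=\pm W$ at $x=\pm\delta$. At some intermediate point, therefore, $\sqrt F\ge\rmd\bra X\ket/\rmd x=W/\delta$. By (\ref{ach}), $W/\delta\to\Lambda$ as $\delta\to0$. That point can be moved to any desired $x$, since $U(x+x_0)=U(x)U(x_0)$.

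For $N=1$ and two output ports with probabilities $P_\pm$, the sensitivity of \cite{TIE} is $S=(2/k_2)|\rmd P_+/\rmd x|$, which is at most $\sqrt F/k_2$. Inequality (\ref{fisher}) then shows that the right side of (\ref{ellipse}) is an upper bound for \emph{all} internal structures, states and measurements.

\section{Accuracy bounds}
\label{acc}

\subsection{The least number of wrong path guesses}

We return to the game of Sec.~\ref{game} and ask how small ${\cal N}_{\rm wrong}$ can be for given $N$ and $W$. Assume $\sin\varphi\ne0$, and set
\be
\varphi_0=\arcsin|\sin\varphi|,\qquad b=\max\left\{0,\ \frac{\arcsin W}{N}-\gamma\right\}.
\ee
Relation (\ref{main}) requires the mean of the $\beta_t\in[0,\varphi_0]$ to be at least $b$. The task is therefore possible exactly when $b\le\varphi_0$. Inverting (\ref{beta}),
\be
D=\frac{\sqrt{\sin(\varphi_0+\beta)\sin(\varphi_0-\beta)}}{\sin\varphi_0}.
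\ee
This function decreases with $\beta$. It is also concave, being proportional to the geometric mean of two non-negative concave functions. By Jensen's inequality the best choice is $\beta_t=b$ in every round, and
\be
{\cal N}_{\rm wrong}^{\rm min}=\frac N2\left[1-\sqrt{1-\frac{\sin^2b}{\sin^2\varphi}}\,\right]. \label{nmin}
\ee
In particular, the sign can be found with certainty and with no wrong path guess if and only if
\be
N\gamma\ge\pi/2 .
\ee

Consider the example of \cite{TIE}, where $k_2=3k_1$ and $k_2\delta=0.01$. Here $\gamma=1/300$ and $\varphi=1/150$. The criterion used there is a signal of one standard deviation, which corresponds to $P_{\rm WP}\approx0.84$. The comparison is as follows.

\begin{center}
\begin{tabular}{lrcc}
\hline
Scheme & $N$ & $P_{\rm WP}$ & ${\cal N}_{\rm wrong}$\\
\hline
Ref.~\cite{TIE}, independent atoms & 90,000 & $\approx0.84$ & $\approx1/4$\\
Sec.~\ref{meas} with $D=1$, independent atoms & 90,000 & $\approx0.84$ & $0$\\
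Sec.~\ref{meas} with one memory qubit & 472 & $1$ & $0$\\
Sec.~\ref{meas} with one memory qubit & 300 & $1$ & $\approx6.2$\\
\hline
\end{tabular}
\end{center}

The second row holds because each atom gives $W=\sin\gamma$, compared with $\cos\varphi\sin\gamma$ in the first row. The last two rows are optimal by (\ref{nmin}). Their saving in $N$ is the familiar gain from coherent repetition \cite{GLM}. Equation (\ref{nmin}) shows exactly how much of that gain survives when every path must also be guessed.

Memory helps ordinary particles too. For $\gamma=0$, $W=1$, $\varphi\ll1$ and $N\varphi\gg1$, equation (\ref{nmin}) gives ${\cal N}_{\rm wrong}^{\rm min}\simeq\pi^2/(16N\varphi^2)$. This is about $0.07$ for $\varphi=0.01$ and $N=90{,}000$. The floor of 2,500 wrong guesses derived in \cite{TIE} for such particles thus relies on their being used independently. The minimum is nevertheless positive at every finite $N$. Only $\gamma>0$ allows it to vanish.

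\subsection{Does it help to postpone the path guesses?}

Suppose that the guesses may be postponed but must stay reliable over the whole range of shifts, so that $D_t(x)\ge D_t$ for all $|x|\le\delta$. Let $(k_2-k_1)\delta\le\pi$ and $0<\varphi\le\pi/2$.

Apply (\ref{diff}) to the guess $X=\pm1$ of the sign, for which $\Delta X=\sqrt{1-\bra X\ket^2}$. Integration shows that $\alpha(x)=\arcsin\bra X\ket$ changes by at most $2\sum_t(\gamma+\varphi V_t)$ between $x=-\delta$ and $x=\delta$. (To avoid the endpoints $\pm1$, integrate for $(1-\epsilon)\bra X\ket$ and let $\epsilon\to0$.) Since
\be
W=\frac{\sin\alpha(\delta)-\sin\alpha(-\delta)}{2}\le\sin\frac{|\alpha(\delta)-\alpha(-\delta)|}{2},
\ee
we obtain
\be
\arcsin W\le\sum_{t=1}^N(\gamma+\varphi V_t). \label{late}
\ee
The strategy of Sec.~\ref{meas} meets the reliability requirement by (\ref{anti}), and it has $\beta_t\ge V_t\sin\varphi$. Postponement can therefore increase $\arcsin W$ by at most the factor $\varphi/\sin\varphi$. In the example above this factor differs from 1 by less than $10^{-5}$.

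One of the two requirements, prompt announcement or reliability over the whole range, is needed. Without both, a repetition code defeats the test. Take $\gamma=0$, $\varphi=\pi/(2n)$ and $N=3n$. Prepare three blocks of $n$ particles, each in the state $(|A\dots A\ket+|B\dots B\ket)/\sqrt2$. After the passages, each block is in one of two orthogonal states labelled by $s$.

Now measure only the majority of the three labels. Blocking one particle affects one block, so the outcome is still $s$ with certainty and the state is undisturbed. All paths can then be read without error. This gives $W=1$ and $D_t(\pm\delta)=1$, whereas (\ref{main}) would give $W=0$.

\section{Conclusions}
\label{concl}

We have determined the full set of WW and WP probabilities that a particle with internal structure allows in a two-path interferometer. It is given by (\ref{main}) for every shift and every number of passages. It depends on the internal structure only through the midpoint and the width of the arc of phases. Two internal levels and one memory qubit are enough to reach its boundary.

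The sensitivity (\ref{ellipse}), found in \cite{TIE} for a particular scheme, is the single-particle, small-shift limit of this relation, and is thereby shown to be optimal in that limit. At a finite shift the scheme can be strictly improved, and its residual path errors can be removed. With memory, the least number of wrong path guesses is (\ref{nmin}).

Our treatment assumes lossless passages, ideal operations, a fixed number of rounds and an antisymmetric displacement of the arms. For postponed guesses we have found the exact limit on the Fisher information, while at a finite shift the optimum is fixed only to within the factor $\varphi/\sin\varphi$. The exact relations for unequal arm displacements and for more than two paths remain open.

\end{document}
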